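\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\d{{\rm d}}
\def\E{{\mathsf E}}
\def\P{{\mathsf P}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\F{{\mathcal F}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\one{{\bf 1}}
\newcommand{\rmi}{{\rm (i) }}
\newcommand{\rmii}{{\rm (ii) }}
\newcommand{\rmiii}{{\rm (iii) }}

\title{Faster swaps increase viability: monotone aggregation and phase diagram of logistic Birth-Death-Swap populations}
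\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the viability of a spatial stochastic logistic population depends on the speed at which individuals swap between subgroups. In the first part, we prove that in a homogeneous habitat faster swaps make the extinction time stochastically larger. This holds at every speed and every population size, and in random environment. On any balanced network of identical subgroups, the aggregated birth-death process is an upper bound for the survival probability, with a relative error bound that depends on the network only through its spectral gap.\\
The second part concerns the lattice $\Z^n$, in any dimension. An entropy inequality shows that additional swaps compensate a proportional amount of additional mortality. It follows that the critical death rate is a continuous and strictly increasing function of the swap speed, which goes from $0$ to the threshold predicted by aggregation. Extinction and survival are thus separated by a single critical speed. The latter result extends to branching annihilating populations, which are not attractive.
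\end{abstract}

{\it MSC key-words: 60K35, 60E15, 60J80, 60K37, 92D25.}

\section{Introduction}

Does a fragmented population live longer when its members move faster? A natural framework for this question is that of the birth-death-swap (BDS) populations of \cite{KEK}, where swap events are moves between subgroups. These authors prove that when swaps become infinitely fast, the total size converges to a birth-death process with averaged intensities, and they give the study of viability as one reason for this aggregation. Like other averaging theorems (\cite{Kurtz}, \cite{KSV}), theirs describes a limit. It does not say whether the aggregated model is optimistic or pessimistic, nor how two finite swap speeds compare.

Neither answer is obvious. Moving separates relatives, but it also brings together individuals who would not have competed. No pathwise domination is available, because a swap removes an individual from one subgroup while adding it to another. In a heterogeneous habitat without demographic noise, movement even lowers the growth rate (\cite{Karlin}). For stochastic populations with competition, the dependence on the speed has mostly been studied asymptotically. Critical values under rapid stirring are analysed in \cite{DN}, \cite{Konno} and \cite{BM}, while \cite{KMKS} and \cite{CCD} use approximations from statistical physics. Comparison theorems for interacting diffusions keep the migration rate fixed: they either change the noise (\cite{CFG}), or replace the habitat by an infinite mean-field one (\cite{HW}, \cite{Hutz}). Monotonicity in the jump rate was obtained by \cite{Junk} for directed polymers and branching random walks in space-time random environment, where individuals do not compete. We know of no earlier result of this kind in the presence of competition.

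We answer the question for the standard model with competition, the stochastic logistic population, also known as the branching-coalescing random walk. Theorem \ref{ThMonotone} states that in a homogeneous habitat, increasing the swap rates increases the probability of being alive at any given time, as well as the mean size. The environment may act arbitrarily in time on mortality, turnover and swap rates, and may include local shocks. Theorem \ref{ThAggregation} needs no symmetry of the network. It shows that aggregation always overestimates viability, and bounds the relative error independently of the number of subgroups.

On the lattice $\Z^n$, we obtain a strict form of this comparison. By Theorem \ref{ThPhase}, the critical death rate is a locally bi-Lipschitz increasing function of the swap speed, which maps $]0,\infty[$ onto $]0,b[$, where $b$ is the birth rate. The threshold $b$ of the aggregated model is therefore never reached at a finite speed, and each death rate in $]0,b[$ has exactly one critical speed.

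Two known dualities are the starting point: the duality between logistic populations and Wright--Fisher diffusions (\cite{SU}), and the self-duality of these diffusions (\cite{AS05}). The idea of combining spatial shifts with Jensen's inequality is that of \cite{Junk}, who uses the linearity of his models. Our first observation is that self-duality supplies the convexity needed in place of linearity. The strict comparison follows the general plan of \cite{AG}, which is to bound the effect of one parameter by that of another. Their local modifications cannot be used here, since an additional swap may either help or harm a given realization. We identify instead the mean gain due to swaps with a relative entropy, which Girsanov's theorem turns into a sum of nonnegative local terms.

Section \ref{SecPrelim} contains the preliminary results on diffusions, and the population is introduced in Section \ref{SecModel}. Swap timescales are compared on finite networks in Section \ref{SecCompare}. Section \ref{SecLattice} deals with the lattice, and ends with the questions that remain open. Two auxiliary lemmas are proved in the Appendix.

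\section{Preliminary results on Wright--Fisher diffusions}\label{SecPrelim}

Let $\Lambda$ be a finite set of $p$ subgroups, and fix a constant $\rho>0$ and a horizon $T>0$. For $x,y\in\mathbb R^\Lambda$ we write $x^\natural=\sum_i x^i$ and $\langle x,y\rangle=\sum_i x^iy^i$. We also set $\one=(1,\dots,1)$ and $w(u)=u(1-u)$.

\subsection{Forward and backward diffusions}

\begin{definition}[Coefficients]\label{DefCoef}
A set of coefficients consists of nonnegative, measurable, locally bounded functions of time $c_t$, $d^i_t$ and $k^{ij}_t$ ($i\neq j$), where $k$ is balanced: $\sum_j k_t^{ij}=\sum_j k_t^{ji}$ for all $i$. We put $b_t=\rho c_t$.
\end{definition}

Let $(K_ty)^i=\sum_j k_t^{ij}(y^j-y^i)$. Since $k$ is balanced, the adjoint of $K_t$ is given by $(K^*_tx)^i=\sum_j k_t^{ji}(x^j-x^i)$. The {\em forward diffusion} starting from $x\in[0,1]^\Lambda$ is the solution of
\begin{equation}\label{EqSDE}
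\d X^i_t=\big((K^*_tX_t)^i+b_tw(X^i_t)-d^i_tX^i_t\big)\d t+\sqrt{2c_tw(X^i_t)}\,\d B^i_t,\qquad X_0=x,
\end{equation}
where the $B^i$ are independent Brownian motions with filtration $(\F_t)$. The drift is Lipschitz and points into the cube, and the noise is diagonal and $\frac12$-H\"older. Hence \eqref{EqSDE} has a pathwise unique strong solution in $[0,1]^\Lambda$ (\cite{YW}, \cite{SS}).

The {\em backward diffusion} $(Y_t)_{t\le T}$ with terminal value $Y_T=y$ is defined by requiring $(Y_{T-r})_r$ to be the forward diffusion with coefficients $(c_{T-r},d^i_{T-r},k^{ji}_{T-r})$. Results on forward diffusions thus apply to $Y$ after time reversal. For smooth $f$ and $s\le t$, we have $\E[f(Y_s)]-\E[f(Y_t)]=\int_s^t\E[\A_rf(Y_r)]\d r$, where
\begin{equation*}
\A_tf(y)=\sum_i\big((K_ty)^i+b_tw(y^i)-d^i_ty^i\big)\partial_if(y)+c_t\sum_iw(y^i)\partial_i^2f(y).
\end{equation*}
The generator of $X$, in which $K_t$ is replaced by $K_t^*$, is denoted by $\A_t^*$. On functions of two variables, $\A^*_t$ acts on the first one and $\A_t$ on the second one.

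\subsection{An interpolation formula}

We first record the usual argument behind duality relations.

\begin{lemma}\label{LemInterp}
Let $U$ be a process independent of $Y$ and a.s. continuous at each fixed time. Let $f(u,y)$ be smooth in $y$, and such that
$$\E[f(U_t,y)]-\E[f(U_s,y)]=\int_s^t\E[\B_rf(U_r,y)]\d r .$$
Assume that $\B_rf$ and $\A_rf$ are continuous in $(u,y)$, and that $(|f|+|\B_rf|+|\A_rf|)(U_s,y)$ is bounded by an integrable variable, uniformly in $r,s,y$. Then, for $s\le t\le T$,
$$\E[f(U_t,Y_t)]-\E[f(U_s,Y_s)]=\int_s^t\E[(\B_rf-\A_rf)(U_r,Y_r)]\d r.$$
\end{lemma}
\begin{proof}
By independence, the increment of $\E[f(U_\cdot,Y_\cdot)]$ over an interval $[t_l,t_{l+1}]$ is
$$\int_{t_l}^{t_{l+1}}\E[\B_rf(U_r,Y_{t_{l+1}})-\A_rf(U_{t_l},Y_r)]\d r.$$
Sum over a partition of $[s,t]$, let the mesh go to $0$ and use dominated convergence.
\end{proof}

Let $\varphi(x,y)=e^{-\rho\langle x,y\rangle}$. Since $\rho c_t=b_t$, differentiation gives $\A_t\varphi=\A^*_t\varphi=-\rho\,h_t\,\varphi$, with
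\begin{equation}\label{Eqh}
h_t(x,y)=\langle x,K_ty\rangle+b_t\sum_iw(x^i)w(y^i)-\sum_id^i_tx^iy^i.
\end{equation}
We set $G(x,y)=\E[\varphi(x,Y_0)]$, where $Y_T=y$. The first part of the next result is the self-duality of \cite{AS05}, with time-dependent coefficients.

\begin{proposition}\label{PropMaster}
\rmi $G(x,y)=\E[\varphi(X_T,y)]$.\\
\rmii Let $Y'$, $h'$ and $G'$ be associated with a second set of coefficients, with the same $\rho$, and take $Y'$ independent of $X$. Then
\begin{equation}\label{EqMaster}
G(x,y)-G'(x,y)=\rho\int_0^T\E\big[\varphi(X_t,Y'_t)\,(h'_t-h_t)(X_t,Y'_t)\big]\d t.
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{LemInterp}, the right hand side of \eqref{EqMaster} equals $\E[\varphi(X_T,y)]-G'(x,y)$. Taking identical coefficients gives (i), and then (ii) follows.
\end{proof}

\subsection{Exponential tilting}

Formula \eqref{EqMaster} leads us to study the diffusion weighted by $\varphi$. For $s\le T$ and $y\in[0,1]^\Lambda$, let $M^y_r=\E[\varphi(X_s,y)\,|\,\F_r]$, $r\le s$. The {\em tilted measure} $\P^{s,y}$ is the probability with density $M^y_s/M^y_0$. Although the weight involves all the subgroups, it changes the drift of each coordinate by a bounded amount only.

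\begin{lemma}\label{LemTilt}
For each $y$, there is an adapted $[0,1]^\Lambda$-valued process $(\eta^y_r)_{r\le s}$ with the following properties.\\
\rmi Under $\P^{s,y}$, $X$ solves \eqref{EqSDE} on $[0,s]$ for new Brownian motions, with the term $b_rw(X^i_r)$ replaced by $b_r(1-2\eta^{y,i}_r)w(X^i_r)$.\\
\rmii $|\eta_r^{y,i}-y^i|\le C_0(s-r)$, where $C_0=\sup_{i,\,t\le s}\big(\sum_jk_t^{ij}+b_t+d^i_t\big)$.\\
\rmiii For all $y,y'\in[0,1]^\Lambda$,
$$\E\Big[\varphi(X_s,y)\log\frac{\varphi(X_s,y)}{\varphi(X_s,y')}\Big]\ge M_0^y-M_0^{y'}+\rho\int_0^sb_r\,\E\Big[\varphi(X_s,y)\sum_iw(X^i_r)(\eta_r^{y,i}-\eta_r^{y',i})^2\Big]\d r.$$
\end{lemma}
\begin{proof}
Let $\hat Y$ be the backward diffusion with the coefficients of $X$ and $\hat Y_s=y$, and let $g_r(x)=\E[\varphi(x,\hat Y_r)]$. Proposition \ref{PropMaster} (i), applied on $[r,s]$, gives $M_r^y=g_r(X_r)$. The function $g$ is positive, smooth in $x$, and satisfies $g_r=g_s+\int_r^s\A_t^*g_t\,\d t$. By It\^o's formula, $\d M^y=M^y\d N^y$, where
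$$\d N^y_r=-\rho\sum_i\eta^{y,i}_r\sqrt{2c_rw(X_r^i)}\,\d B^i_r,\qquad \eta_r^{y,i}=\frac{\E[\hat Y^i_r\,\varphi(x,\hat Y_r)]}{\E[\varphi(x,\hat Y_r)]}\bigg|_{x=X_r}\in[0,1].$$
Girsanov's theorem gives (i).

The ratio above is the mean of $\hat Y^i_r$ under a tilted measure. By (i), applied to the time reversal of $\hat Y$, the drift of $\hat Y^i$ under this measure is bounded by $C_0$. This proves (ii).

Finally, under $\P^{s,y}$ the process $\log(M^y/M^{y'})-\frac12\langle N^y-N^{y'}\rangle$ is a martingale. Take its expectation at time $s$, multiply by $M_0^y$, and use $a\log(a/a')\ge a-a'$ to obtain (iii).
\end{proof}

\section{Logistic Birth-Death-Swap systems}\label{SecModel}

\subsection{General setup}

The population $Z_t\in\N^\Lambda$ counts the individuals of each subgroup. The {\em logistic BDS system} has the birth, death and swap intensity functionals
\begin{equation}\label{EqRates}
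\mu^{(b,i)}(t,z)=b_tz^i,\qquad \mu^{(i,d)}(t,z)=d^i_tz^i+c_tz^i(z^i-1),\qquad \mu^{(i,j)}(t,z)=k_t^{ij}z^i.
\end{equation}
The ratio $\rho=b_t/c_t$ measures the size of a subgroup, and $c_t$ sets the speed of its turnover. As in \cite{KEK}, events of type $\gamma$ are the atoms $(t,u)$ of a Poisson measure $Q^\gamma$ such that $u\le\mu^\gamma(t,Z_{t^-})$. The total size is dominated by a Yule process, so that the system is well defined.

\begin{hyp}\label{HypEnv}
The environment is a random set of coefficients, independent of the Poisson measures and of $Z_0$.
\end{hyp}

No Markov property, stationarity or time regularity is required. All results are stated conditionally on the environment, and we may thus treat the coefficients as deterministic.

The construction is {\em attractive}. Consider two systems driven by the same Poisson measures, with the same $b,c,k$. If the first one has a smaller initial population and larger rates $d^i$, then it remains smaller. Indeed, a birth in the first system is shared by the second one, and so is a swap. A death or a swap occurring only in the second system takes an individual from a subgroup where that system is strictly larger.

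\begin{definition}[Viability order]
An initial population is admissible if it is either a single founder, or a family of independent Poisson variables with means $\rho x^i$, where $x\in[0,1]^\Lambda$. A system $Z'$ is more viable than $Z$ if, from any common admissible initial population,
$$\E\big[\sigma^{Z'^{\natural}_T}\big]\le \E\big[\sigma^{Z_T^\natural}\big],\qquad\forall\,T\ge0,\ \sigma\in[0,1].$$
\end{definition}

With $\sigma=0$, this says that the extinction time of $Z'$ is stochastically larger than that of $Z$. Letting $\sigma\to1$ gives $\E[Z'^{\natural}_T]\ge\E[Z^\natural_T]$.

\subsection{Generating function of the population}

Let $H(z,y)=\prod_i(1-y^i)^{z^i}$. The following duality goes back to \cite{SU}.

\begin{proposition}\label{PropDual}
For a Poisson initial population with means $\rho x^i$, we have $\E[H(Z_T,y)]=G(x,y)$. For a single founder in subgroup $i$,
\begin{equation}\label{EqFounder}
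1-\E[H(Z_T,y)]=\E[Y^i_0]=\lim_{a\downarrow0}\frac{1-G(ae_i,y)}{\rho a}.
\end{equation}
\end{proposition}
\begin{proof}
Use $\partial_iH(z,y)=-z^iH(z-e_i,y)$. When the generator of $Z$ is applied to $H(\cdot,y)$, births, natural deaths, competition and swaps contribute respectively
$$b_tw(y^i)\partial_iH,\qquad -d^i_ty^i\partial_iH,\qquad c_tw(y^i)\partial_i^2H,\qquad k^{ij}_t(y^j-y^i)\partial_iH.$$
The sum of these terms is $\A_tH$, which is bounded by $C(1+z^\natural)^2$. Thanks to the Yule domination, Lemma \ref{LemInterp} applies and gives $\E[H(Z_T,y)]=\E[H(Z_0,Y_0)]$. Both claims follow.
\end{proof}

Since $\sigma^{z^\natural}=H(z,(1-\sigma)\one)$, a system $Z'$ is more viable than $Z$ as soon as $G'(x,y)\le G(x,y)$ for all $T$, all $x$ and all {\em constant} vectors $y$.

\begin{remark}\label{RemEasy}
By \eqref{Eqh} and \eqref{EqMaster}, viability increases when the rates $d^i$ decrease, and when $b$ and $c$ increase with their ratio fixed. In contrast, the swap term $\langle x,K_ty\rangle$ has no sign.
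\end{remark}

\section{Comparison of swap timescales in random environment}\label{SecCompare}

\subsection{Monotonicity in the swap rates}

Let $\mathcal S$ be a group of permutations of $\Lambda$. Coefficients are called {\em invariant} if $d_t^{g(i)}=d^i_t$ and $k_t^{g(i)g(j)}=k_t^{ij}$ for all $g\in\mathcal S$.

\begin{theorem}\label{ThMonotone}
Let $Z$ and $Z'$ be two logistic BDS systems with the same demographic coefficients, and with swap rates related by
\begin{equation}\label{EqExtra}
k'^{ij}_t=k^{ij}_t+\sum_{g\in\mathcal S}\nu_t(g)\one_{\{g(i)=j\}},\qquad \nu_t(g)\ge0.
\end{equation}
If one of the two systems has invariant coefficients, then $Z'$ is more viable than $Z$.\\
In particular, if $\Lambda$ is an abelian group, $d^i_t=d_t$ and $k_t^{ij}=a_t(j-i)$, then viability is nondecreasing in the kernel $(a_t)$.
\end{theorem}
\begin{proof}
Assume first that $Z'$ has invariant coefficients, and let $y$ be constant. Fix $t$, and set
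$$m=\rho\langle X_t,Y'_t\rangle,\qquad m_g=\rho\sum_iX^i_tY_t'^{\,g(i)}.$$
By \eqref{EqExtra}, we have $\rho(h'_t-h_t)(X_t,Y'_t)=\sum_g\nu_t(g)(m_g-m)$. By uniqueness in law, $(Y_t'^{\,g(i)})_i$ is distributed as $Y'_t$. Since $X_t$ is independent of $Y'_t$, the variables $m$ and $m_g$ have the same distribution. The convexity of the exponential then gives
\begin{equation}\label{EqJensen}
\E[e^{-m}(m_g-m)]\ge\E[e^{-m}-e^{-m_g}]=0.
\end{equation}
Hence $G\ge G'$ by \eqref{EqMaster}.

If $Z$ has invariant coefficients, we exchange the two systems in \eqref{EqMaster}. The same argument, applied to $(X'_t,Y_t)$, gives $G'-G\le0$. The last statement is the case where $\mathcal S$ is the group of translations.
\end{proof}

The theorem covers tori, hypercubes, complete graphs and hierarchical networks. The habitat may also be homogeneous in law only. Suppose that the environment provides times $0<t_1<t_2<\dots\to\infty$, and that at time $t_l$ each individual of subgroup $i$ survives, independently of the others, with probability $\xi_l^i$. We call this a {\em local shock}.

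\begin{corollary}
Theorem \ref{ThMonotone} remains true in the presence of local shocks if, given the environment, the vectors $\xi_l\in[0,1]^\Lambda$ are independent and have $\mathcal S$-invariant distributions. Expectations are then also taken over $(\xi_l)$.
\end{corollary}
\begin{proof}
Fix $(\xi_l)$, and let the diffusions jump according to $X^i_{t_l}=\xi^i_lX^i_{t_l^-}$ and $Y^i_{t_l^-}=\xi_l^iY^i_{t_l}$. Then $\E[\varphi(X_t,Y'_t)]$ and $\E[H(Z_t,Y_t)]$ do not jump at $t_l$, so that Propositions \ref{PropMaster} and \ref{PropDual} still hold. Now average over $(\xi_l)$. At time $t$, the forward diffusion involves only earlier shocks and the backward diffusion only later ones. They are thus still independent, the latter is still invariant in law, and \eqref{EqJensen} is unchanged.
\end{proof}

\begin{remark}
Neither the invariance nor the restriction on $Z_0$ can be dropped. Take two subgroups with swap rate $\kappa$ and constant $b,c>0$. If $d^1=0<d^2$, a founder in subgroup $1$ survives for ever when $\kappa=0$, but not when $\kappa>0$. If $d^1=d^2$ and $Z_0=(1,1)$, then $\kappa$ first enters the expansion of $\E[Z_t^\natural]$ at $t=0$ through the negative term $-2c\kappa t^2$.
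\end{remark}

\subsection{Comparison with the aggregated process}

We now assume that $d^i_t=d_t$, and allow any balanced swap rates. With $N$ individuals, the uniform multinomial distribution is invariant for the pure swap process. Averaging \eqref{EqRates} against it gives the aggregated process of \cite{KEK}. This is the birth-death process $\bar Z$ with $\bar Z_0=Z_0^\natural$, birth intensity $b_tN$ and death intensity $d_tN+\frac{c_t}pN(N-1)$. Let $V(x)=\sum_i(x^i-x^\natural/p)^2$.

\begin{theorem}\label{ThAggregation}
\rmi The aggregated process $\bar Z$ is more viable than $Z$.\\
\rmii Assume that, on $[0,T]$, $c_t\le c^*$ and $-\langle x,K_tx\rangle\ge\lambda V(x)$ for all $x$. Assume also that $\lambda\ge2b^*>0$, where $b^*=\rho c^*$. Then, for any admissible initial population and any $\sigma\in[0,1]$,
$$\exp\Big(-\frac{b^*}{\lambda}\big(2+(b^*+4c^*)T\big)\Big)\,\E\big[1-\sigma^{\bar Z_T}\big]\ \le\ \E\big[1-\sigma^{Z^\natural_T}\big]\ \le\ \E\big[1-\sigma^{\bar Z_T}\big].$$
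\end{theorem}

For swap rates $k/\epsilon$, the gap $\lambda$ is proportional to $1/\epsilon$, and the relative error is of order $\epsilon$. On an abelian group, Theorem \ref{ThMonotone} adds that the survival probability {\em increases} to its aggregated value as $\epsilon\downarrow0$.

\begin{proof}
By \eqref{EqFounder}, it suffices to consider a Poisson initial population with $x\ne0$.

\rmi The process $\bar Z$ is a logistic system with one subgroup, in which $c_t$ and $\rho$ are replaced by $c_t/p$ and $p\rho$. Let $\bar Y$ be its backward diffusion, independent of $X$, with $\bar Y_T=1-\sigma$. Set $m_s=\rho X^\natural_s\bar Y_s$ and $f(s)=\E[1-e^{-m_s}]$. Then $f(0)=\E[1-\sigma^{\bar Z_T}]$ and $f(T)=\E[1-\sigma^{Z_T^\natural}]$. We apply Lemma \ref{LemInterp}, together with \eqref{Eqh} for each of the two systems. Since $K_t\one=0$ and $p\,w(x^\natural/p)-\sum_iw(x^i)=V(x)$, we get for a.e. $s$
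\begin{equation}\label{Eqf}
f'(s)=-\rho\, b_s\,\E\big[e^{-m_s}w(\bar Y_s)V(X_s)\big]\le0.
\end{equation}

\rmii Fix $s$ and $\zeta\in[0,1]$. For $r\le s$, let $v_r$ and $u_r$ be the means of $V(X_r)$ and $X_r^\natural$ under $\P^{s,\zeta\one}$. Lemma \ref{LemTilt} (i), It\^o's formula and the Cauchy--Schwarz inequality give
$$v'_r\le-2(\lambda+d_r)v_r+2b^*\sqrt{v_ru_r}+2c^*u_r,\qquad u'_r\ge-(b^*+d_r)u_r.$$
As $\lambda\ge2b^*$, we have $2b^*\sqrt{vu}\le\lambda v+b^*u/2$, and therefore
$$(v/u)'\le-\frac\lambda2\,\frac vu+\frac{b^*+4c^*}2.$$
Since $V(x)\le x^\natural$, it follows that $v_s\le\chi(s)u_s$, with $\chi(s)=e^{-\lambda s/2}+(b^*+4c^*)/\lambda$. We use this bound in \eqref{Eqf}, conditionally on $\bar Y_s=\zeta$:
$$f'(s)\ge-b^*\chi(s)\,\E[m_se^{-m_s}]\ge-b^*\chi(s)f(s).$$
Integrating over $[0,T]$ gives the lower bound.
\end{proof}

\section{Phase diagram of the population on the lattice}\label{SecLattice}

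\subsection{Main result}

The subgroups are now the sites of $\Z^n$, $n\ge1$. We fix constants $b,c>0$, and a symmetric, finitely supported probability $q$ on $\Z^n\setminus\{0\}$. The natural death rate is $d\ge0$, and the swap rates are $k^{ij}=\kappa\,q(j-i)$, where $\kappa=1/\epsilon>0$ is the swap speed. The population starts from a single founder and is built as in Section \ref{SecModel}.

Only finitely many events occur before a given time $T$. With a probability tending to one as $L\to\infty$, the population therefore coincides on $[0,T]$ with its analogue on the torus $(\Z/L\Z)^n$. Thus, {\em an inequality between generating functions of $Z^\natural_T$ which holds on all large tori also holds on $\Z^n$}. This applies to Remark \ref{RemEasy} and to Theorem \ref{ThMonotone}.

The survival probability and the critical death rate are
$$\theta(\kappa,d)=\P(Z_t\ne0\ \ \forall t\ge0),\qquad d_c(\kappa)=\sup\{d\ge0\,;\ \theta(\kappa,d)>0\}.$$
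We have $\theta(\kappa,0)=1$, and $\theta$ is nonincreasing in $d$. Moreover $d_c\le b$, because $\E[Z_t^\natural]\le e^{(b-d)t}$.

\begin{theorem}[Phase diagram]\label{ThPhase}
\rmi The survival probability is nondecreasing in $\kappa$. If $d>0$, $\kappa<\kappa'$ and $\theta(\kappa',d)>0$, then $\theta(\kappa,d)<\theta(\kappa',d)$.\\
\rmii The function $d_c$ is a strictly increasing and locally bi-Lipschitz bijection from $]0,\infty[$ onto $]0,b[$.\\
\rmiii For each $d\in\,]0,b[$, there is a critical speed $\kappa_c\in\,]0,\infty[$ such that the population dies out a.s. if $\kappa<\kappa_c$, and survives with positive probability if $\kappa>\kappa_c$.
\end{theorem}

The main ingredient is a quantitative version of \eqref{EqJensen}, uniform in time and in the size of the habitat.

\subsection{Swaps compensate mortality}

Fix $R\ge1$, and a torus into which $\{0\}\cup{\rm supp}\,q$ projects injectively. Coefficients are said to be {\em of class $R$} if $b$, $c$ and $q$ are as above, the swap speed is a constant at most $R$, and the death rate $d_t\in[1/R,R]$ is the same at all sites. In this subsection and in Appendix \ref{AppNoise}, the constants $C$ depend only on $b$, $c$ and $R$.

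The next lemma, proved in Appendix \ref{AppNoise}, says that tilting cannot remove the local fluctuations of the diffusion.

\begin{lemma}\label{LemNoise}
Let $U$ be a forward diffusion of class $R$, let $s\ge1$, and let $\tilde\E$ be the expectation under one of its tilted measures $\P^{s,y}$. Set $u_i=\tilde\E[U^i_s]$ and $\bar u_i=\sum_zq(z)u_{i+z}$.\\
\rmi $\tilde\E[U^i_r]\le Cu_i$ for $r\in[s-1,s]$.\\
\rmii For each $a\in\,]0,1[$ there is $\gamma_a\in\,]0,1]$, depending only on $a,b,c,R$, such that for $r\in[s-\gamma_a,s]$ and $j\ne i$,
$$\tilde\E[w(U^i_r)]\ge\gamma_a(u_i-a\bar u_i),\qquad \tilde\E\big[U^i_s(U^i_s-U^j_s)^2\big]\ge\gamma_a(u_i-a\bar u_i).$$
\end{lemma}

Let $X$ be a forward diffusion, and $Y$ an independent backward diffusion with $Y_T=\one$. Both are of class $R$, possibly with different coefficients. For $s\in[0,T]$, set $m_z=\rho\sum_iX_s^iY_s^{i+z}$, $m=m_0$, and
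$$P_s=\E[me^{-m}],\qquad D_s(z)=\E[e^{-m}(m_z-m)],\qquad D_s=\sum_zq(z)D_s(z).$$
In \eqref{EqMaster}, $P_s$ is the loss per unit of additional mortality, and $D_s$ is the gain per unit of additional swap speed. By \eqref{EqJensen}, $D_s(z)\ge0$.

\begin{proposition}\label{PropStrict}
There is $\gamma\in\,]0,1]$, depending only on $b,c,R$, such that $D_s\ge\gamma P_s$ for all $s\in[1,T-1]$.
\end{proposition}
\begin{proof}
We may assume that $D_s\le P_s/2$. For a family of variables $(f^i)$, write $[f^i]=\rho\,\E[e^{-m}\sum_if^i]$. Then $[X^i_sY^i_s]=P_s$ and, since $q$ is symmetric,
\begin{equation}\label{EqNeighb}
\sum_zq(z)[X_s^iY_s^{i+z}]=\sum_zq(z)[X_s^{i+z}Y_s^i]=P_s+D_s\le\tfrac32P_s.
\end{equation}
Given $Y$, the weight $e^{-m}$ is a multiple of a tilting density for $X$. Given $X$, it is a multiple of a tilting density for the time reversal of $Y$, with horizon $T-s\ge1$. Lemma \ref{LemNoise} can thus be used inside the brackets for either process. Fix $z$ in the support of $q$, and let
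$$\psi^i=Y^i_s\,(Y^i_s-Y_s^{i+z})^2\le Y_s^i.$$

\textbf{Step 1} We condition on $Y$, and apply Lemma \ref{LemTilt} (iii) with $y=Y_s$ and $y'=(Y_s^{i+z})_i$. The left hand side has mean $D_s(z)$. The term $M_0^y-M_0^{y'}$ has mean zero, because $y$ and $y'$ have the same distribution. Hence, for $\tau\in\,]0,1]$,
$$D_s(z)\ge b\int_{s-\tau}^s\big[w(X_r^i)(\eta_r^{y,i}-\eta_r^{y',i})^2\big]\d r.$$
On this interval, Lemma \ref{LemTilt} (ii) gives
$$(\eta_r^{y,i}-\eta_r^{y',i})^2\ge Y_s^i\,(\eta_r^{y,i}-\eta_r^{y',i})^2\ge\psi^i-C\tau Y^i_s.$$
Moreover $[w(X^i_r)Y_s^i]\le[X_r^iY_s^i]\le CP_s$, by Lemma \ref{LemNoise} (i). Therefore
\begin{equation}\label{EqStep1}
D_s(z)\ge b\int_{s-\tau}^s\Big([w(X_r^i)\psi^i]-C\tau P_s\Big)\d r.
\end{equation}

\textbf{Step 2} We condition on $X$, and apply to $Y$ the second inequality of Lemma \ref{LemNoise} (ii), with $a=1/2$. By \eqref{EqNeighb},
$$[X_s^i\psi^i]\ge\gamma_{1/2}\big(P_s-\tfrac34P_s\big)=\tfrac14\gamma_{1/2}P_s.$$

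\textbf{Step 3} We condition on $Y$, and apply to $X$ the first inequality of Lemma \ref{LemNoise} (ii), with $a=\gamma_{1/2}/12$. Using $\psi^i\le Y_s^i$ and \eqref{EqNeighb}, we obtain for $r\in[s-\gamma_a,s]$
$$[w(X^i_r)\psi^i]\ge\gamma_a\big([X^i_s\psi^i]-\tfrac32aP_s\big)\ge\tfrac18\gamma_a\gamma_{1/2}P_s.$$
In \eqref{EqStep1}, choose $\tau\le\gamma_a$ such that $C\tau\le\gamma_a\gamma_{1/2}/16$. Then $D_s(z)\ge\frac1{16}b\tau\gamma_a\gamma_{1/2}P_s$, and we conclude by averaging over $z$.
\end{proof}

\subsection{Proof of Theorem \ref{ThPhase}}

The two ends of the critical curve are found by classical arguments, given in Appendix \ref{AppEnds}.

\begin{lemma}\label{LemEnds}
We have $d_c(\kappa)\to0$ as $\kappa\to0$, and $d_c(\kappa)\to b$ as $\kappa\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ThPhase}]
By Theorem \ref{ThMonotone}, $\theta$ and $d_c$ are nondecreasing in $\kappa$.

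Let $\kappa<\kappa'$ and $d>0$, and take $R$ such that $d\ge1/R$ and $d+\kappa'\le R$. Set $d'=d+\gamma(\kappa'-\kappa)$, with $\gamma$ given by Proposition \ref{PropStrict}. On a torus, we compare the system $(\kappa,d)$ with a second system, which has speed $\kappa'$ and whose death rate is $d'$ on $[1,T-1]$ and $d$ otherwise. By \eqref{EqMaster} and Proposition \ref{PropStrict},
$$G(x,\one)-G'(x,\one)=(\kappa'-\kappa)\Big(\int_0^TD_s\,\d s-\gamma\int_1^{T-1}P_s\,\d s\Big)\ge0.$$
The second system is thus at least as likely as the first to be alive at time $T$. By \eqref{EqFounder} this holds for a single founder, and hence also on $\Z^n$.

Let $Z^\sharp$ be the population on $\Z^n$ with speed $\kappa'$, and with death rate $d$ before time $1$ and $d'$ afterwards. It coincides with the second system up to time $T-1$. Letting $T\to\infty$, we find that its survival probability $\theta^\sharp$ satisfies
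\begin{equation}\label{EqSharp}
\theta(\kappa,d)\le\theta^\sharp.
\end{equation}

\rmi Let $Z'$ be the system $(\kappa',d)$, driven by the same Poisson measures as $Z^\sharp$. By attractiveness, $Z^\sharp\le Z'$. With some probability $\pi>0$, the first event of $Z^\sharp$ is a death which is not shared by $Z'$. At that time $Z^\sharp$ is extinct, while $Z'$ restarts from one individual. Hence $\theta^\sharp\le(1-\pi)\theta(\kappa',d)$, and (i) follows from \eqref{EqSharp}.

\rmii For $\lambda\ge1$, a time change turns the parameters $(\lambda\kappa,\lambda d,b,c)$ into $(\kappa,d,b/\lambda,c/\lambda)$. Remark \ref{RemEasy} then gives $\theta(\lambda\kappa,\lambda d)\le\theta(\kappa,d)$, so that
$$d_c(\kappa)\le d_c(\lambda\kappa)\le\lambda\,d_c(\kappa).$$
Thus $d_c$ is locally Lipschitz, and it is positive by Lemma \ref{LemEnds}.

Let $\kappa<\kappa'$ belong to a compact interval $I\subset\,]0,\infty[$, and let $d\in[d_c(\kappa)/2,d_c(\kappa)[$. The constants $R$ and $\gamma$ can be chosen uniformly over $I$. By \eqref{EqSharp}, $Z^\sharp$ survives with positive probability. Any state that it can reach at time $1$ can also be reached with the death rate $d'$, so that $\theta(\kappa',d')>0$. Letting $d\uparrow d_c(\kappa)$, we obtain
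$$d_c(\kappa')-d_c(\kappa)\ge\gamma\,(\kappa'-\kappa).$$
With Lemma \ref{LemEnds}, this proves (ii).

\rmiii Take $\kappa_c=d_c^{-1}(d)$.
\end{proof}

\subsection{A model without attractiveness}

Suppose now that a competition event kills both competitors with probability $\alpha\in\,]0,1]$. The case $\alpha=1$, $d=0$ is the branching annihilating random walk whose phase diagram is computed numerically in \cite{CCD}. This system is not attractive, but \cite{AS12} showed that it is a thinning of a logistic system.

\begin{corollary}
For each $T$, the probability that the population issued from one founder is alive at time $T$ is nondecreasing in $\kappa$. The conclusion of Theorem \ref{ThPhase} (iii) holds for every $d\in[0,b[$.
\end{corollary}
\begin{proof}
In the proof of Proposition \ref{PropDual}, the competition term becomes $c\,y^i(1+\alpha-y^i)\partial_i^2H$. The function $H(z,(1+\alpha)y)$, which is bounded by $1$ in absolute value, is then a duality function with the backward diffusion of parameters $\hat b=(1+\alpha)b$, $\hat d=d+\alpha b$ and $\hat c=c$. Let $\hat Z$ be the logistic system with these parameters. Taking $y=\one/(1+\alpha)$ gives, on tori and hence on $\Z^n$,
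$$\P(Z_T\ne0)=(1+\alpha)\,\E\Big[1-\Big(\frac\alpha{1+\alpha}\Big)^{\hat Z^\natural_T}\Big].$$
This is nondecreasing in $\kappa$ by Theorem \ref{ThMonotone}, and lies between $\P(\hat Z_T\neq0)$ and $2\P(\hat Z_T\neq0)$. Since $0<\hat d<\hat b$, Theorem \ref{ThPhase} applies to $\hat Z$.
\end{proof}

\subsection{Comments and perspectives}

For logistic populations living in identical subgroups, the aggregated model is a one-sided approximation: the extinction risk computed from it is never too large. In a homogeneous habitat, any uniform obstacle to migration increases this risk. On the lattice, it strictly reduces the mortality that the population can withstand.

The proofs use the quadratic form of the competition, the linearity of the swaps and the fact that offspring are born in the subgroup of their parent. They do not cover the contact process with stirring, for which we leave the monotonicity of the critical value open. They also require the additional swaps to be mixtures of symmetries of the habitat. This excludes nearest-neighbour moves on trees and on general non-abelian Cayley graphs, where another idea seems necessary.

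\appendix
\section*{Appendix}

\section{Proof of Lemma \ref{LemNoise}}\label{AppNoise}

By Lemma \ref{LemTilt} (i), under the tilted measure $\tilde\P$,
$$\d U^i_r=\Big(\kappa\sum_zq(z)(U_r^{i+z}-U^i_r)+\beta^i_rw(U_r^i)-d_rU_r^i\Big)\d r+\sqrt{2c\,w(U_r^i)}\,\d\tilde B_r^i,\qquad|\beta_r^i|\le b.$$

\textbf{Step 1} Let $u_i(r)=\tilde\E[U_r^i]$ and $\bar u_i(r)=\sum_zq(z)u_{i+z}(r)$. Then
$$-Cu_i(r)\le u_i'(r)\le C\big(u_i(r)+\bar u_i(r)\big).$$
The first bound gives (i). The second one then gives $u_i(s-\tau)\ge u_i-C\tau(u_i+\bar u_i)$ for $\tau\le1$. We fix $\tau\in\,]0,1]$, depending only on $a,b,c,R$, such that
\begin{equation}\label{EqA1}
u_i(s-\tau)\ge\tfrac34u_i-\tfrac a2\bar u_i.
\end{equation}

\textbf{Step 2} Let $W_r=w(U^i_r)$. For $u,v\in[0,1]$,
$$(1-2u)(v-u)=v(1-u)+u(1-v)-2w(u),\qquad -u(1-2u)=u-2w(u).$$
By It\^o's formula, the drift of $W$ is therefore at least $U^i/R-CW$, and $\d\langle W\rangle=2cW(1-4W)\d r$. The moments $w_1(r)=\tilde\E[W_r]$ and $w_2(r)=\tilde\E[W_r^2]$ thus satisfy
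$$w_1'\ge u_i(r)/R-Cw_1,\qquad w_2'\ge2c\,w_1-Cw_2.$$
We integrate these inequalities from time $s-\tau$, using $u_i(r)\ge e^{-C}u_i(s-\tau)$. This gives a constant $\gamma'>0$, depending only on $a,b,c,R$, such that
\begin{equation}\label{EqA2}
w_1(r)\ge w_2(r)\ge\gamma'u_i(s-\tau),\qquad r\in[s-\tau/2,s].
\end{equation}
With \eqref{EqA1}, we get $w_1(r)\ge\frac{\gamma'}2(u_i-a\bar u_i)$, which is the first inequality of (ii).

\textbf{Step 3} For $\omega\in\,]0,1]$, we have $W^2\le\omega U^i+\one_{\{W\ge\omega\}}$. By (i), \eqref{EqA1} and \eqref{EqA2}, we can fix $\omega$, depending only on $a,b,c,R$, such that
\begin{equation}\label{EqA3}
\tilde\P(W_r\ge\omega)\ge\tfrac{\gamma'}2(u_i-a\bar u_i),\qquad r\in[s-\tau/2,s].
\end{equation}
Let $r=s-\delta$ with $0<\delta\le\tau/2$, and work conditionally on $\F_r$, on the event $\{W_r\ge\omega\}$. The increment of $U^i-U^j$ over $[r,s]$ is the sum of a term bounded by $C\delta$ and of a martingale increment. The conditional variance of the latter is at least
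$$2c\int_r^s\tilde\E[W_t\,|\,\F_r]\d t\ge2c\,e^{-C}\omega\delta.$$
Since $(x+y)^2\ge x^2/2-y^2$, it follows that
$$\tilde\E[(U_s^i-U_s^j)^2\,|\,\F_r]\ge c\,e^{-C}\omega\delta-C\delta^2.$$
Moreover $U^i_r\ge\omega$ and $\tilde\E[(U^i_s-U^i_r)^4\,|\,\F_r]\le C\delta^2$, so that $\tilde\P(U^i_s<\omega/2\,|\,\F_r)\le C\omega^{-4}\delta^2$. Hence
$$\tilde\E\big[U_s^i(U_s^i-U_s^j)^2\,\big|\,\F_r\big]\ge\frac\omega2\big(c\,e^{-C}\omega\delta-C\omega^{-4}\delta^2\big).$$
For a small fixed $\delta$, the right hand side is a positive constant. Together with \eqref{EqA3}, this proves the second inequality of (ii).

Both inequalities are trivial when $u_i\le a\bar u_i$. We may thus take for $\gamma_a$ the smallest of $\tau/2$ and of the two constants obtained. \qed

\section{Proof of Lemma \ref{LemEnds}}\label{AppEnds}

\paragraph{Slow swaps} Fix $d>0$. For $N\ge1$, let
$$\delta_N=\sum_{j\ge0}b^j\prod_{l=0}^j\frac1{d+c(N-1+l)}.$$
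Then $0<\delta_N\le\delta_1<\infty$, and $b\,\delta_{N+1}-(d+c(N-1))\delta_N=-1$. Let $F(z)=\sum_i(\delta_1+\dots+\delta_{z^i})$. Demographic events contribute $-z^\natural$ to the drift of $F$, and swaps contribute at most $\kappa\delta_1z^\natural$. If $\kappa\delta_1<1$, we obtain $\E[\int_0^\infty Z_t^\natural\d t]<\infty$. The population then dies out, and $d_c(\kappa)\le d$.

\paragraph{Fast swaps} Fix $d<b$. By Theorem \ref{ThMonotone}, removing all jumps except one pair $\pm z$ lowers the survival probability. It is thus enough to prove survival for nearest-neighbour swaps on $\Z$ with a large speed $\kappa$.

We use the block construction of \cite{Durrett}, Section 4, in the following form. Let $I_j=[(2j-1)L,(2j+1)L]$. Suppose that for every state with at least $M$ individuals in $I_0$, there is an event of probability at least $1-\epsilon_0$, determined by the Poisson measures in $[-4L,4L]\times[0,T]$, on which $I_{-1}$ and $I_1$ each contain at least $M$ individuals at time $T$. If $\epsilon_0$ is a small enough absolute constant, then the occupied blocks dominate a supercritical, finitely dependent oriented percolation. The population then survives with positive probability from any such state, and hence from one founder.

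By attractiveness, we may keep exactly $M$ initial individuals in $I_0$, and kill all individuals leaving $]-4L,4L[$. A Brownian motion started in $[-1,1]$ stays in $]-4,4[$ up to time $1$ and ends in $[1,3]$ with probability at least some $p_0>0$. Choose $T$ such that $p_0e^{(b-d)T}\ge3$, and let $L=\lfloor\sqrt{\kappa T}\rfloor$.

Ignore competition at first. For large $\kappa$, Donsker's theorem shows that each initial individual has on average at least $2$ descendants in $I_1$ at time $T$, and likewise in $I_{-1}$. These numbers have second moment at most $2e^{2bT}$, by the Yule domination. By Chebyshev's inequality, both intervals contain at least $M$ individuals with probability at least $1-4e^{2bT}/M$. We fix $M$ so that this is at least $1-\epsilon_0/2$.

The logistic system can be coupled with this branching random walk until the first competition event. Given the genealogy, two individuals whose ancestral lines have been distinct for a time $t$ share a site with probability at most $C(\kappa t)^{-1/2}$. The probability of a competition event before $T$ is therefore at most $C\,cM^2e^{2bT}\sqrt{T/\kappa}$, with $C$ an absolute constant. This is smaller than $\epsilon_0/2$ for large $\kappa$, and then $d_c(\kappa)\ge d$. \qed

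\begin{thebibliography}{99}

\bibitem[Aizenman and Grimmett(1991)]{AG} Aizenman, M. and Grimmett, G. (1991). Strict monotonicity for critical points in percolation and ferromagnetic models. {\em J. Stat. Phys.}, 63.

\bibitem[Athreya and Swart(2005)]{AS05} Athreya, S.~R. and Swart, J.~M. (2005). Branching-coalescing particle systems. {\em Probab. Theory Related Fields}, 131.

\bibitem[Athreya and Swart(2012)]{AS12} Athreya, S.~R. and Swart, J.~M. (2012). Systems of branching, annihilating, and coalescing particles. {\em Electron. J. Probab.}, 17.

\bibitem[Berezin and Mytnik(2014)]{BM} Berezin, R. and Mytnik, L. (2014). Asymptotic behaviour of the critical value for the contact process with rapid stirring. {\em J. Theoret. Probab.}, 27.

\bibitem[Canet et~al.(2004)]{CCD} Canet, L., Chat\'e, H., and Delamotte, B. (2004). Quantitative phase diagrams of branching and annihilating random walks. {\em Phys. Rev. Lett.}, 92.

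\bibitem[Cox et~al.(1996)]{CFG} Cox, J.~T., Fleischmann, K., and Greven, A. (1996). Comparison of interacting diffusions and an application to their ergodic theory. {\em Probab. Theory Related Fields}, 105.

\bibitem[Durrett(1995)]{Durrett} Durrett, R. (1995). Ten lectures on particle systems. In {\em Lectures on Probability Theory (Saint-Flour, 1993)}, Lecture Notes in Math. 1608. Springer.

\bibitem[Durrett and Neuhauser(1994)]{DN} Durrett, R. and Neuhauser, C. (1994). Particle systems and reaction-diffusion equations. {\em Ann. Probab.}, 22.

\bibitem[Hutzenthaler(2012)]{Hutz} Hutzenthaler, M. (2012). Interacting diffusions and trees of excursions: convergence and comparison. {\em Electron. J. Probab.}, 17.

\bibitem[Hutzenthaler and Wakolbinger(2007)]{HW} Hutzenthaler, M. and Wakolbinger, A. (2007). Ergodic behavior of locally regulated branching populations. {\em Ann. Appl. Probab.}, 17.

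\bibitem[Junk(2020)]{Junk} Junk, S. (2020). Comparison of partition functions in a space-time random environment. {\em J. Stat. Phys.}, 181.

\bibitem[Kaakai and El~Karoui(2018)]{KEK} Kaakai, S. and El~Karoui, N. (2018). Birth Death Swap population in random environment and aggregation with two timescales. arXiv:1803.00790.

\bibitem[Kagan et~al.(2025)]{KSV} Kagan, V., Strickler, E., and Villemonais, D. (2025). Averaging principle for jump processes depending on fast ergodic dynamics. arXiv:2510.21284.

\bibitem[Karlin(1982)]{Karlin} Karlin, S. (1982). Classifications of selection-migration structures and conditions for a protected polymorphism. {\em Evol. Biol.}, 14.

\bibitem[Khasin et~al.(2012)]{KMKS} Khasin, M., Meerson, B., Khain, E., and Sander, L.~M. (2012). Minimizing the population extinction risk by migration. {\em Phys. Rev. Lett.}, 109.

\bibitem[Konno(1995)]{Konno} Konno, N. (1995). Asymptotic behavior of basic contact process with rapid stirring. {\em J. Theoret. Probab.}, 8.

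\bibitem[Kurtz(1992)]{Kurtz} Kurtz, T.~G. (1992). Averaging for martingale problems and stochastic approximation. In {\em Applied Stochastic Analysis}. Springer.

\bibitem[Shiga and Shimizu(1980)]{SS} Shiga, T. and Shimizu, A. (1980). Infinite dimensional stochastic differential equations and their applications. {\em J. Math. Kyoto Univ.}, 20.

\bibitem[Shiga and Uchiyama(1986)]{SU} Shiga, T. and Uchiyama, K. (1986). Stationary states and their stability of the stepping stone model involving mutation and selection. {\em Probab. Theory Related Fields}, 73.

\bibitem[Yamada and Watanabe(1971)]{YW} Yamada, T. and Watanabe, S. (1971). On the uniqueness of solutions of stochastic differential equations. {\em J. Math. Kyoto Univ.}, 11.

\end{thebibliography}

\end{document}
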